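\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
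\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ccor}{C_{\mathrm{cor}}}
\newcommand{\CADR}{C_{\mathrm{ADR}}}
\newcommand{\CCKS}{C_{\mathrm{CKS}}}
\newcommand{\CCME}{C_{\mathrm{CME}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\HD}{HD}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Carleson measure estimates imply parabolic uniform rectifiability]
{Carleson measure estimates imply parabolic uniform rectifiability: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open set in space-time with interior corkscrews and parabolic
Ahlfors-David regular boundary. We prove the equivalence of three properties:
\begin{itemize}
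\item[(i)] Bounded caloric functions in $\Omega$ obey Carleson measure estimates.
\item[(ii)] Caloric measure has a corona decomposition.
\item[(iii)] $\partial\Omega$ is parabolic uniformly rectifiable.
\end{itemize}
Under an additional capacity density condition, this is a recent theorem of Bortz,
Hidalgo-Palencia, Hofmann and Warta \cite{BHHW}. Like them, we quote
(iii)$\Rightarrow$(i) from \cite{BHHLN}. Our proofs of the other two implications are
short and self-contained, and need no capacity condition. The main tool is an identity
for the heat kernel which, once integrated against caloric measure, bounds the
$\beta$-numbers of the boundary directly. No approximating graph is constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of the geometry of a boundary can be read off from the bounded solutions of an
equation? For the Laplacian, the works \cite{HMM,GMT} show that a Carleson measure
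estimate for the gradients of such solutions detects exactly uniform rectifiability. For
the heat equation the corresponding notion is parabolic uniform rectifiability
\cite{HLN}. It implies Carleson measure estimates by a theorem of Bortz, Hoffman,
Hofmann, Luna-Garc\'ia and Nystr\"om \cite{BHHLN}, and the converse was recently proved
by Bortz, Hidalgo-Palencia, Hofmann and Warta \cite{BHHW}.

The proof in \cite{BHHW} approximates the boundary by Lip(1,1/2) graphs and then shows
that these graphs have extra regularity in time. It relies on a large part of the
101-page paper \cite{BHMN}, on the theory in graph domains from \cite{HW,BHMNg}, and on a
criterion for rectifiability from \cite{BHHLNc}. Here we verify the definition of
parabolic uniform rectifiability directly, by integration by parts, and use none of
these results.

\subsection{Main result}

Throughout, $n\ge1$ and $\Omega\subset\ree=\R^n\times\R$ is an open set whose boundary
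$\Sigma:=\partial\Omega$ is unbounded.\footnote{This is automatic in the main theorem of
\cite{BHHW}, whose hypotheses make both $\Omega$ and its complement unbounded. See
Remark~\ref{rem:bounded} for bounded $\Sigma$.} We write $\delta$ for the parabolic
distance to $\Sigma$, and $\bC_r(\bx)$ for parabolic cylinders. The remaining terms are
defined in Sections~\ref{sec:prelim} and~\ref{sec:corona}.

\begin{definition}[Carleson measure estimates, p-CME]
We say that \emph{p-CME holds in $\Omega$} if, for some constant $\CCME$, every bounded
solution of $\partial_tu=\Delta u$ in $\Omega$ satisfies
\[
\int_{\Omega\cap\bC_r(\bx)}|\nabla u|^2\,\delta\;\le\;
\CCME\,\|u\|_{L^\infty(\Omega)}^2\,r^{n+1},\qquad \bx\in\Sigma,\ r>0.
\]
\end{definition}

\begin{theorem}[p-CME is equivalent to p-UR]\label{th:main}
Suppose that $\Omega$ has interior corkscrews and that $\Sigma$ is parabolic
Ahlfors-David regular (p-ADR). Then p-CME holds in $\Omega$ if and only if $\Sigma$ is
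parabolic uniformly rectifiable (p-UR).
\end{theorem}

This is \cite[Theorem 1.2]{BHHW} with one hypothesis removed, the time-symmetric
capacity density condition. As in that paper, the ``if'' part is the theorem of
\cite{BHHLN} (Theorem~\ref{th:converse} below), and the task is to prove the ``only if''
part. We keep the division of \cite{GMT,BHHW} into two halves. First, p-CME gives a
corona decomposition for caloric measure (Theorem~\ref{th:corona}). The second half,
where most of the difficulty lies, is the following.

\begin{theorem}[From the corona decomposition to p-UR]\label{th:main2}
Suppose that $\Sigma$ is p-ADR and that the caloric measure of $\Omega$ has a corona
decomposition with constant $\Ccor$. Then $\Sigma$ is p-UR, with a constant depending
only on $n$, $\CADR$ and $\Ccor$.
\end{theorem}

\begin{theorem}[The three-way equivalence]\label{th:all}
Under the hypotheses of Theorem~\ref{th:main}, each of the following implies the others:
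\begin{enumerate}
\item p-CME holds in $\Omega$;
\item the caloric measure of $\Omega$ has a corona decomposition;
\item $\Sigma$ is p-UR.
\end{enumerate}
\end{theorem}

Our definition of corona decomposition is shorter than the one in \cite{BHHW}. The
Appendix shows that the two are equivalent, so Theorems~\ref{th:main2} and~\ref{th:all}
contain \cite[Theorems 1.3 and 1.4]{BHHW}. Three points account for the simplification.
\begin{itemize}
\item Let $v$ be the Green function, suitably cut off. The zero set of the affine
function tangent to $v(\cdot,t)$ at $X$ is a $t$-independent plane, and its distance to a
point $(y,s)$ is $|v-(X-y)\cdot\nabla v|/|\nabla v|$. Lemma~\ref{lem:identity} expresses a
weighted $L^2$ norm of the numerator through the Hessian of the heat kernel with pole at
$(y,s)$. When we integrate in $(y,s)$ against caloric measure, the heat kernel turns back
into the Green function. What remains is a local cubic expression in $v$, which has a
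favorable sign up to bounded errors.

\item The favorable term is $\int v\,(\partial_tv)^2$. It says that $v$ is nearly
constant in time at most scales. Hence lower bounds for $v$ can be moved in either time
direction, without Harnack chains.

\item We never need solutions to be continuous at the boundary. The oscillating solutions
come from a single layer potential, which decays by itself. The upper bound for the Green
function follows from its positivity and Taylor's formula. This is why no capacity
condition appears.
\end{itemize}

\subsection{Historical context}

Caloric measure on a Lip(1,1/2) graph can be singular with respect to surface measure
\cite{KW}. Lewis and Murray \cite{LM} found the additional regularity in time that rules
this out, and Hofmann, Lewis and Nystr\"om \cite{HLN} gave it a form that makes sense for
general sets. Bortz, Hofmann, Martell and Nystr\"om proved that it is necessary for $L^p$
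solvability of the Dirichlet problem, first for graphs \cite{BHMNg} and then in general
\cite{BHMN}. As in the elliptic works \cite{LV,HLMN}, their starting point is that the
Green function is nearly affine at most scales. We exploit the same phenomenon.

In the elliptic case, Garnett, Mourgoglou and Tolsa \cite{GMT} conclude by means of Riesz
transforms and the theorem of \cite{NTV}. Parabolic versions of the latter have now been
obtained for Lipschitz graphs with small constant \cite{Ho}, and for sets that are
bilaterally approximated by unions of planes \cite{HHM}. We do not use singular integrals.

Several of our ingredients are borrowed. Sections~\ref{sec:osc} and~\ref{sec:corona}
follow the scheme of \cite{GMT}, developed further in \cite{AGMT,CHM} and adapted to the
heat equation in \cite{BHHW}: oscillating solutions built from potentials, high and low
density cubes, and random signs. Our contribution there is only to shorten it. The
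stopping-time distance is due to David and Semmes \cite{DS}. The quantity
$v-X\cdot\nabla v$ is the homogeneity defect in Weiss's monotonicity formula \cite{We}.
Bounding $\beta$-numbers by such defects, taken at varying centers, is an idea of Naber
and Valtorta \cite{NV}, used for free boundaries in \cite{EE}. The integration by parts in
\eqref{eq:id2} is of the kind used for Green functions in \cite{HLN,BHMNg}. What is new,
as far as we know, is the identity \eqref{eq:id1} and its integration against caloric
measure, which takes the place of a monotonicity formula.

\subsection{Outline of the proof and the paper}

Section~\ref{sec:prelim} lists the standard facts that we use. In Section~\ref{sec:osc} we
construct oscillating solutions, and in Section~\ref{sec:corona} we deduce the corona
decomposition from p-CME. We then fix one tree of the decomposition.
Section~\ref{sec:green} proves a square function estimate for the associated Green
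function, and Section~\ref{sec:beta} converts it into a bound for the $\beta$-numbers. The
theorems are assembled in Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item Points of space-time are written in boldface, as in $\bX=(X,t)$ and $\by=(y,s)$.
Distances and diameters refer to the metric given by $\|(X,t)\|:=\max\{|X|,|t|^{1/2}\}$.
Its open balls are the cylinders $\bC_r(X,t)=B_r(X)\times(t-r^2,t+r^2)$. We set
$\delta:=\dist(\cdot,\Sigma)$ on all of $\ree$.

\item Integrals with no measure indicated are taken with respect to Lebesgue measure in
$\ree$, and $\fint$ denotes an average.

\item The operators $\nabla$, $\nabla^2$ and $\Delta$ act in space only, and
$H:=\partial_t-\Delta$. We write $\nabla^2f[\xi]:=\sum_{i,j}\partial_i\partial_jf\,\xi_i\xi_j$
for $\xi\in\R^n$.

\item The heat kernel is $\Gamma(X,t):=(4\pi t)^{-n/2}e^{-|X|^2/4t}$ for $t>0$. We also use
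\[
K_1:=\Gamma/t,\qquad K_2:=\Gamma/t^2 .
\]
All three kernels are set equal to $0$ for $t\le0$. They are smooth away from the origin,
and
\begin{equation}\label{eq:kernel}
|\nabla^k\Gamma(\bX)|\lesssim\|\bX\|^{-n-k}\quad(k=0,1,2),\qquad
|\partial_t\Gamma(\bX)|+K_1(\bX)\lesssim\|\bX\|^{-n-2}.
\end{equation}
For a measure $\nu$, we put $\Gamma*\nu(\bX):=\int\Gamma(\bX-\by)\,d\nu(\by)$.
\end{itemize}

\subsection{Geometric framework}

Let $\sigma$ be the restriction to $\Sigma$ of $(n+1)$-dimensional Hausdorff measure for
the parabolic metric.

\begin{definition}[p-ADR and corkscrews]
The set $\Sigma$ is \emph{p-ADR} if
\[
\CADR^{-1}\,r^{n+1}\le\sigma(\bC_r(\bx))\le\CADR\,r^{n+1},\qquad\bx\in\Sigma,\ r>0 .
\]
The set $\Omega$ has \emph{interior corkscrews} if, for all $\bx\in\Sigma$ and $r>0$, the
set $\Omega\cap\bC_r(\bx)$ contains a cylinder of radius $r/\CCKS$.
\end{definition}

From now on $\Sigma$ is p-ADR. Summing over dyadic annuli gives
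\begin{equation}\label{eq:local}
\int_{\bC_r(\bX)}\|\bX-\by\|^{-n}\,d\sigma(\by)\lesssim r,\qquad\bX\in\ree,\ r>0 .
\end{equation}
It follows that, for a Borel set $E\subset\Sigma\cap\bC_\rho(\bz)$, the single layer
potential $\Gamma*(\sigma|_E)$ is continuous in $\ree$, is caloric off $\Sigma$, and
satisfies
\begin{equation}\label{eq:layer}
0\le\Gamma*(\sigma|_E)(\bX)\lesssim\rho^{n+1}\,(\rho+\|\bX-\bz\|)^{-n}.
\end{equation}

We fix a system $\DD=\bigcup_{k\in\mathbb Z}\DD_k$ of dyadic cubes on $\Sigma$
\cite{Ch,DS}. The families $\DD_k$ are nested Borel partitions of $\Sigma$. Each
$Q\in\DD_k$ has a size $\ell(Q):=2^{-k}$ and a center $\bx_Q=(x_Q,t_Q)\in\Sigma$ with
\[
\Sigma\cap\bC_{\ell(Q)/A}(\bx_Q)\subset Q,\qquad\diam Q\le A\,\ell(Q)/2,
\]
where $A=A(n,\CADR)\ge2$. Thus $\diam Q\approx\ell(Q)$ and $\sigma(Q)\approx\ell(Q)^{n+1}$.
Cubes of different generations are regarded as distinct, and $Q\subset Q'$ means that $Q$
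equals $Q'$ or descends from it. We abbreviate
\[
r_Q:=A\,\ell(Q),\qquad\bC_Q:=\bC_{r_Q}(\bx_Q)\supset Q,\qquad
\lambda\bC_Q:=\bC_{\lambda r_Q}(\bx_Q).
\]

We use Vitali's lemma in the following form: any family of cylinders with bounded radii
has a disjoint subfamily such that every cylinder of the family meets a selected one of at
least half its radius. In particular, the fivefold dilates of the selected cylinders cover
the family.

\subsection{Parabolic uniform rectifiability}

For $\bz\in\Sigma$ and $r>0$, let
\[
\beta(\bz,r)^2:=\inf_\Pi\fint_{\bC_r(\bz)}\Big(\frac{\dist(\by,\Pi)}{r}\Big)^2d\sigma(\by),
\]
where $\Pi$ runs over the $t$-independent planes, that is, the sets $\Pi'\times\R$ with
$\Pi'$ an affine hyperplane of $\R^n$. Note that $\beta\le1$.

\begin{definition}[p-UR]
The p-ADR set $\Sigma$ is \emph{p-UR} if
\[
\int_0^\rho\int_{\bC_\rho(\bx)}\beta(\bz,r)^2\,d\sigma(\bz)\,\frac{dr}{r}
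\le C_{\mathrm{UR}}\,\rho^{n+1},\qquad\bx\in\Sigma,\ \rho>0 .
\]
\end{definition}

Put $\beta(Q):=\beta(\bx_Q,r_Q)$. If $\bz\in Q$ and $\ell(Q)/2<r\le\ell(Q)$, then
$\bC_r(\bz)\subset\bC_Q$, so that $\beta(\bz,r)\lesssim\beta(Q)$. Hence $\Sigma$ is p-UR as
soon as
\begin{equation}\label{eq:goal}
\sum_{Q\subset R}\beta(Q)^2\,\sigma(Q)\lesssim\sigma(R),\qquad R\in\DD .
\end{equation}

The next result is used only for the implication from p-UR to p-CME.

\begin{theorem}[{\cite[Theorem 1.3]{BHHLN}}]\label{th:converse}
If $\Omega$ is open and $\partial\Omega$ is p-UR, then p-CME holds in $\Omega$, with a
constant depending only on $n$, $\CADR$ and $C_{\mathrm{UR}}$.\footnote{The theorem is
stated in \cite{BHHLN} for $n\ge2$. For $n=1$, apply it after adding a dummy spatial
variable, which preserves p-ADR and p-UR.}
\end{theorem}

\subsection{PDE framework}

For any open set $\Omega$ and any $\bX\in\Omega$, the Perron method defines the
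\emph{caloric measure} $\omega^{\bX}$, a Borel measure on $\Sigma$ of mass at most $1$; see
\cite[Chapter 8]{Wa}. We discard any mass at infinity. We need two of its basic
properties, neither of which requires boundary regularity.
\begin{itemize}
\item[($\omega1$)] For bounded Borel $f$, the function $\bX\mapsto\int f\,d\omega^{\bX}$ is
caloric in $\Omega$.
\item[($\omega2$)] Let $g\in C(\ree)$ tend to $0$ at infinity and be smooth in $\Omega$. If
$Hg\ge0$ in $\Omega$, then $\int g\,d\omega^{\bX}\le g(\bX)$. In particular, equality
holds if $Hg=0$ in $\Omega$.
\end{itemize}
We also need the following consequence of Harnack's inequality and the interior gradient
estimate. If $h\ge0$ is caloric in $\bC_{2b}(\bP)$, where $\bP=(P,t_P)$, then
\begin{equation}\label{eq:harnack}
|\nabla h(X,t)|\lesssim\frac{h(\bP)}{b}\qquad\text{for }\ |X-P|\le\tfrac32b,\quad
\tfrac12b^2\le t_P-t\le2b^2 .
\end{equation}

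For $\bP\in\Omega$ we define the Green function on all of $\ree\setminus\{\bP\}$ by
\[
G(\bP,\bY):=\Gamma(\bP-\bY)-\int\Gamma(\bz-\bY)\,d\omega^{\bP}(\bz).
\]

\begin{lemma}[Sign of the Green function]\label{lem:green}
We have $G(\bP,\bY)\ge0$ for all $\bY\ne\bP$, and $G(\bP,\by)=0$ for $\sigma$-a.e.\
$\by\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\nu$ be either $\varphi\,d\bY$ with $0\le\varphi\in C_c^\infty(\ree)$, or $\sigma|_E$
with $E\subset\Sigma$ bounded and Borel. Then $g:=\Gamma*\nu$ is continuous and tends to $0$
at infinity, and by Tonelli's theorem
\[
\int G(\bP,\bY)\,d\nu(\bY)=g(\bP)-\int g\,d\omega^{\bP}.
\]
In the first case $Hg=\varphi\ge0$, so ($\omega2$) shows that $G(\bP,\cdot)\ge0$ a.e. By
Fatou's lemma $G(\bP,\cdot)$ is upper semicontinuous off $\bP$, so it is nonnegative
everywhere off $\bP$. In the second case $g$ is caloric in $\Omega$, so the integral
vanishes.
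\end{proof}

\section{Construction of oscillating solutions}\label{sec:osc}

The following proposition replaces \cite[Proposition 3.1]{BHHW}, which is modeled on
\cite[Lemma 3.3]{GMT}. Instead of comparing the values of a potential at two points, we
bound one of its derivatives from below in a single cylinder next to the pole.

\begin{proposition}[Oscillating solutions with data in a given set]\label{prop:osc}
Suppose that $\Omega$ has interior corkscrews and that $\Sigma$ is p-ADR. There is
$c_0=c_0(n,\CADR,\CCKS)>0$ such that every $Q\in\DD$ has a pole $\bP_Q\in\Omega$, with
$\delta(\bP_Q)\ge c_0\,\ell(Q)$, for which the following holds. If $E\subset Q$ is a Borel
set with $\omega^{\bP_Q}(Q\setminus E)\le c_0$, then there is a Borel function
$0\le f\le\one_E$ such that $u_Q(\bX):=\int f\,d\omega^{\bX}$ satisfies
\[
\int_{\Omega\cap\bC_Q}|\nabla u_Q|^2\,\delta\;\ge\;c_0\,\sigma(Q).
\]
In particular $\omega^{\bP_Q}(Q)>c_0$, since otherwise we could take $E=\emptyset$.
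\end{proposition}

\begin{proof}
Let $r:=\lambda\,\ell(Q)$, where $\lambda\le1/(2A)$ will be fixed in Step 3. Until then,
constants do not depend on $\lambda$.

\step{Step 1: a pole with part of $\Sigma$ in its past.}
Let $\rho:=\eta r$ with $0<\eta<1$. The slab $\bC_r(\bx_Q)\cap\{|t-t_Q|\le16\rho^2\}$ can
be covered by $O(\eta^{-n})$ cylinders of radius $5\rho$, so its $\sigma$-measure is
$O(\eta\,r^{n+1})$. Fix $\eta=\eta(n,\CADR)$ so small that this is less than
$\sigma(\bC_r(\bx_Q))$. Then $\Sigma\cap\bC_r(\bx_Q)$ contains points $\bx$ and $\bz$, one
of them $\bx_Q$, such that the time of $\bx$ exceeds that of $\bz$ by more than
$16\rho^2$. The corkscrew condition gives a point $\bP_Q=(P,t_P)$ with
\[
\bC_{2b}(\bP_Q)\subset\Omega\cap\bC_\rho(\bx),\qquad b:=\rho/(2\CCKS).
\]

\step{Step 2: a potential with a large gradient.}
One of the half-spaces $\{y_1\ge P_1\}$ and $\{y_1\le P_1\}$ carries at least half of
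$\sigma(\bC_\rho(\bz))$. By symmetry we assume it is the first, and we put
$E_0:=\Sigma\cap\bC_\rho(\bz)\cap\{y_1\ge P_1\}$. Let $g:=c\rho^{-1}\,\Gamma*(\sigma|_{E_0})$,
with $c$ a small constant. Points of $\Sigma\setminus Q$ are at distance at least
$\ell(Q)/(2A)$ from $\bz$, so \eqref{eq:layer} gives
\[
0\le g\le1\ \text{ in }\ree,\qquad g\lesssim\lambda^n\ \text{ on }\Sigma\setminus Q .
\]
Consider the cylinder $\bV:=\bC_{b/2}(P-be_1,\,t_P-b^2)$. It lies in $\Omega\cap\bC_Q$, and
$\delta\ge b/2$ on it. If $\bX=(X,t)\in\bV$ and $\by=(y,s)\in E_0$, then
$y_1-X_1\ge b/2$, $t-s\ge14\rho^2$ and $\|\bX-\by\|\lesssim\rho$. Therefore
\[
\partial_1\Gamma(\bX-\by)=\frac{y_1-X_1}{2(t-s)}\,\Gamma(\bX-\by)\gtrsim\rho^{-n-1}.
\]
Integrating over $E_0$, we get $\partial_1g\gtrsim1/\rho$ on $\bV$.

\step{Step 3: restricting the data to $E$.}
Take $f:=g\one_E$. By ($\omega1$) and ($\omega2$), the function
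$h(\bX):=g(\bX)-u_Q(\bX)=\int_{\Sigma\setminus E}g\,d\omega^{\bX}$ is nonnegative and caloric
in $\Omega$, and
\[
h(\bP_Q)\le\omega^{\bP_Q}(Q\setminus E)+\sup_{\Sigma\setminus Q}g\lesssim c_0+\lambda^n .
\]
By \eqref{eq:harnack}, $|\nabla h|\lesssim(c_0+\lambda^n)/\rho$ on $\bV$. Fixing $\lambda$
and $c_0$ small, we obtain $|\nabla u_Q|\gtrsim1/\rho$ on $\bV$. Thus
$\int_{\bV}|\nabla u_Q|^2\delta\gtrsim\rho^{n+1}\approx\sigma(Q)$, and also
$\delta(\bP_Q)\ge2b\approx\ell(Q)$. It only remains to decrease $c_0$ if necessary.
\end{proof}

\section{A corona decomposition for caloric measure}\label{sec:corona}

A \emph{tree} is a family $\bS\subset\DD$ with a top cube $Q(\bS)\in\bS$ containing all of
its members, such that $Q\in\bS$ and $Q\subset Q'\subset Q(\bS)$ imply $Q'\in\bS$. A family
$\mathcal F\subset\DD$ \emph{packs} with constant $C$ if
$\sum_{Q\in\mathcal F,\,Q\subset R}\sigma(Q)\le C\sigma(R)$ for all $R\in\DD$.

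\begin{definition}[Corona decomposition]\label{def:corona}
Caloric measure has a \emph{corona decomposition} with constant $\Ccor\ge1$ if $\DD$ is
the disjoint union of a family $\BB$ and of trees $\bS$, in such a way that:
\begin{enumerate}
\item The cubes of $\BB$, together with the tops $Q(\bS)$, pack with constant $\Ccor$.
\item Each tree has a pole $\bP_\bS\in\Omega$ with
$\delta(\bP_\bS)\ge\ell(Q(\bS))/\Ccor$, such that the measure
$\mu_\bS:=\sigma(Q(\bS))\,\omega^{\bP_\bS}$ satisfies, for every $Q\in\bS$,
\begin{equation}\label{eq:corona}
\mu_\bS(Q)\ge\Ccor^{-1}\,\sigma(Q),\qquad
\mu_\bS(\bC_r(\bx_Q))\le\Ccor\,r^{n+1}\quad\text{for all }r\ge\ell(Q).
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[From p-CME to the corona decomposition]\label{th:corona}
Suppose that $\Omega$ has interior corkscrews, that $\Sigma$ is p-ADR, and that p-CME
holds in $\Omega$. Then caloric measure has a corona decomposition, with $\Ccor$
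depending only on $n$, $\CADR$, $\CCKS$ and $\CCME$.
\end{theorem}

\begin{proof}
Let $c_0$ and the poles $\bP_Q$ be those of Proposition~\ref{prop:osc}, and let $N$ be a
large constant to be chosen.

\step{Step 1: one tree.}
For $R\in\DD$, put $\mu_R:=\sigma(R)\,\omega^{\bP_R}$. We stop at the maximal cubes
$Q\subset R$ such that
\[
\mu_R(Q)<c_0\,\sigma(Q),\qquad\text{or}\qquad
\mu_R(\bC_r(\bx_Q))>Nr^{n+1}\ \text{ for some }r\ge\ell(Q).
\]
Let $\LD(R)$ consist of the stopping cubes that satisfy the first condition, and $\HD(R)$
of the other ones. Since $\mu_R(R)>c_0\sigma(R)$ and $\mu_R(\Sigma)\le\sigma(R)$, we do not
stop at $R$ itself if $N$ is large. The subcubes of $R$ that are not contained in a
stopping cube form a tree with top $R$, which satisfies \eqref{eq:corona} with the pole
$\bP_R$.

Let $E_R:=R\setminus\bigcup_{Q\in\LD(R)}Q$. Summing the first stopping condition gives
\begin{equation}\label{eq:LD}
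\omega^{\bP_R}(R\setminus E_R)\le c_0 .
\end{equation}
Next, apply Vitali's lemma to the cylinders in the second condition, one for each cube of
$\HD(R)$. We get disjoint cylinders of radii $r_j$, each of $\mu_R$-measure greater than
$Nr_j^{n+1}$, whose dilates by the factor $5A$ cover these cubes. Hence
\begin{equation}\label{eq:HD}
\sum_{Q\in\HD(R)}\sigma(Q)\le C\sum_jr_j^{n+1}\le\frac CN\,\sigma(R).
\end{equation}

\step{Step 2: iteration.}
Fix $\bx_0\in\Sigma$, and let $\BB$ consist of the cubes with $\ell(Q)\ge1$ and
$\dist(\bx_0,Q)\le\ell(Q)$. This family has boundedly many cubes in each generation, so it
packs. It contains all the ancestors of its members, and all sufficiently large ancestors
of any cube. So $\DD\setminus\BB$ consists of the maximal cubes outside $\BB$ and their
descendants. We apply Step 1 to each of these maximal cubes, then to each resulting
stopping cube, and so on. This partitions $\DD\setminus\BB$ into trees.

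It remains to show that the tops pack. By summing over the maximal tops inside a given
cube, it suffices to prove that the tops contained in a top $R_0$ have total measure
$O(\sigma(R_0))$.

\step{Step 3: chains of low density cubes.}
For a top $R$, let $\mathcal L(R)$ be the smallest family that contains $R$ and contains
$\LD(Q)$ whenever it contains $Q$. We claim that
\begin{equation}\label{eq:chains}
\sum_{Q\in\mathcal L(R)}\sigma(Q)\le C_1\,\sigma(R),\qquad\text{with $C_1$ independent of $N$.}
\end{equation}
If $Q'\ne Q$ belong to $\mathcal L(R)$ and $Q'\subset Q$, then $Q'$ lies in a cube of
$\LD(Q)$. Hence the sets $E_Q$, $Q\in\mathcal L(R)$, are pairwise disjoint. By
\eqref{eq:LD}, Proposition~\ref{prop:osc} provides solutions $u_Q$ with data
$0\le f_Q\le\one_{E_Q}$. Let $\mathcal F\subset\mathcal L(R)$ be finite, and let $\xi_Q$ be
independent random signs of mean zero. Then $u_\xi:=\sum_{Q\in\mathcal F}\xi_Qu_Q$
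satisfies $|u_\xi|\le1$. Since $\bC_Q\subset2\bC_R$, orthogonality and p-CME give
\[
c_0\sum_{Q\in\mathcal F}\sigma(Q)
\le\int_{\Omega\cap2\bC_R}\sum_{Q\in\mathcal F}|\nabla u_Q|^2\,\delta
=\mathbb E\int_{\Omega\cap2\bC_R}|\nabla u_\xi|^2\,\delta\lesssim\sigma(R).
\]
This proves \eqref{eq:chains}.

\step{Step 4: packing.}
Let $s_k$ be the sum of $\sigma(Q)$ over the tops obtained from $R_0$ in at most $k$
iterations. It is finite, since $s_k\le(k+1)\sigma(R_0)$. Each of these tops belongs to
some $\mathcal L(R)$, where either $R=R_0$, or $R\in\HD(R')$ for a top $R'$ counted in
$s_k$. By \eqref{eq:chains} and \eqref{eq:HD},
\[
s_k\le C_1\,\sigma(R_0)+\frac{C_1C}{N}\,s_k .
\]
Taking $N\ge2C_1C$, we get $s_k\le2C_1\sigma(R_0)$ for all $k$.
\end{proof}

\section{A square function estimate for the Green function}\label{sec:green}

In this section and the next we assume the hypotheses of Theorem~\ref{th:main2}.
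Constants depend only on $n$, $\CADR$ and $\Ccor$.

\subsection{The setting}\label{subsec:setting}

Fix a tree $\bS$ of the corona decomposition, a cube $R\in\bS$ and an integer $k\ge0$.
After a parabolic dilation we may assume that $\ell(R)=1$. We work with the finite tree
\[
\bS':=\{Q\in\bS:\ Q\subset R,\ \ell(Q)\ge2^{-k}\},
\]
and no constant will depend on $k$. Write $\bP:=\bP_\bS$, $\mu:=\mu_\bS$ and
$u:=\sigma(Q(\bS))\,G(\bP,\cdot)$.

It is convenient to \emph{reverse time}. We reflect $\Sigma$, its cubes, $\bP$, $\mu$ and
$u$ by $t\mapsto-t$, and keep their names. This affects neither the $\beta$-numbers nor
\eqref{eq:corona}. By Lemma~\ref{lem:green}, off $\bP$ we now have
\begin{equation}\label{eq:u}
u=\Phi-\Gamma*\mu\ge0,\qquad u=0\quad\sigma\text{-a.e.},\qquad
\text{where }\ \Phi:=\sigma(Q(\bS))\,\Gamma(\cdot-\bP).
\end{equation}
In particular, $Hu=-\mu$ off $\bP$ in the sense of distributions. The set $\Omega$ plays
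no further role.

Put $c_1:=1/(100\Ccor)$ and $L:=\ell(Q(\bS))\ge1$, so that $\delta(\bP)\ge100c_1L$. By
\eqref{eq:kernel},
\begin{equation}\label{eq:pole}
|\nabla^2\Phi|+|\partial_t\Phi|\lesssim L^{n+1}L^{-n-2}\le1\qquad\text{on }\{\delta\le50c_1\}.
\end{equation}

The stopping-time distance
\[
d(\bX):=\min_{Q\in\bS'}\big(\dist(\bX,Q)+\diam Q\big)
\]
is $1$-Lipschitz, is bounded below by a positive number, and satisfies $\delta\le d$.
Moreover,
\begin{align}
\mu(\bC_r(\bX))&\lesssim r^{n+1}&&\text{if }d(\bX)\le r,\label{eq:upper}\\
\mu(\bC_{3r}(\bX))&\gtrsim r^{n+1}&&\text{if }d(\bX)\le r\le1.\label{eq:lower}
\end{align}
To see this, let $Q$ attain the minimum. Then $\bC_r(\bX)\subset\bC_{2r}(\bx_Q)$ and
$r\gtrsim\ell(Q)$, so \eqref{eq:upper} follows from \eqref{eq:corona}. For
\eqref{eq:lower}, take the largest cube of $\bS'$ that contains $Q$ and has diameter at
most $r$. It lies in $\bC_{3r}(\bX)$ and has size $\gtrsim r$, so \eqref{eq:corona} applies
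again. Finally, summing \eqref{eq:upper} over dyadic annuli gives
\begin{equation}\label{eq:tail}
\int_{\|\bX-\by\|\ge d(\bX)/20}\|\bX-\by\|^{-n-2}\,d\mu(\by)\lesssim\frac1{d(\bX)} .
\end{equation}

\begin{lemma}[Pointwise bounds]\label{lem:bounds}
There is a constant $C_0$ such that $u(\bX)\le C_0\,d(\bX)$ whenever $d(\bX)\le2c_1$. If in
addition $\delta(\bX)\ge d(\bX)/20$, then
\[
|\nabla u(\bX)|\lesssim1,\qquad|\nabla^2u(\bX)|+|\partial_tu(\bX)|\lesssim1/d(\bX).
\]
\end{lemma}

\begin{proof}
Let $\rho:=d(\bX)$, let $\mu_1$ be the restriction of $\mu$ to $\bC_{8\rho}(\bX)$, and set
\[
h:=u+\Gamma*\mu_1=\Phi-\Gamma*(\mu-\mu_1).
\]
In $\bC_{4\rho}(\bX)$ the function $h$ is smooth and nonnegative, and by \eqref{eq:kernel},
\eqref{eq:pole} and \eqref{eq:tail} it satisfies $|\nabla^2h|+|\partial_th|\lesssim1/\rho$.
For $\bZ\in\bC_{3\rho}(\bX)$ and a unit vector $e\in\R^n$, Taylor's formula gives
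$0\le h(\bZ-(\rho e,0))\le h(\bZ)-\rho\,e\cdot\nabla h(\bZ)+C\rho$. Hence
\begin{equation}\label{eq:taylor}
|\nabla h|\lesssim1+h/\rho\qquad\text{in }\bC_{3\rho}(\bX).
\end{equation}
Since $u=0$ $\sigma$-a.e., Tonelli's theorem, \eqref{eq:local} and \eqref{eq:upper} give
\[
\int_{\bC_{2\rho}(\bX)}h\,d\sigma=\int_{\bC_{2\rho}(\bX)}\Gamma*\mu_1\,d\sigma
\lesssim\rho\,\mu_1(\Sigma)\lesssim\rho^{n+2}.
\]
As $\delta(\bX)\le\rho$, we have $\sigma(\bC_{2\rho}(\bX))\gtrsim\rho^{n+1}$. So
$h(\bz)\lesssim\rho$ at some point $\bz\in\bC_{2\rho}(\bX)$, and then
$|\nabla h(\bz)|\lesssim1$ by \eqref{eq:taylor}. Taylor's formula at $\bz$ now yields
$h(\bX)\lesssim\rho$, and \eqref{eq:taylor} yields $|\nabla h(\bX)|\lesssim1$.

The first claim follows because $u\le h$. If $\delta(\bX)\ge\rho/20$, then the derivatives
of $\Gamma*\mu_1$ at $\bX$ also obey the stated bounds, by \eqref{eq:kernel} and
\eqref{eq:upper}.
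\end{proof}

\subsection{Cutting off the Green function}

Consider the sawtooth region
\[
\bU:=\{\bX\in\ree:\ d(\bX)\le10\,\delta(\bX),\ d(\bX)\le c_1\},
\]
a compact subset of $\ree\setminus\Sigma$. Take a Whitney partition of unity
$\{\varphi_j\}$ on $\ree\setminus\Sigma$. It is smooth, nonnegative and locally finite,
with bounded overlap, and
\[
\diam(\supp\varphi_j)\le\tfrac1{100}\dist(\supp\varphi_j,\Sigma),\qquad
\delta|\nabla\varphi_j|+\delta^2\big(|\nabla^2\varphi_j|+|\partial_t\varphi_j|\big)\lesssim1 .
\]
Let $\chi$ be the sum of those $\varphi_j$ whose support meets $\bU$. Then $0\le\chi\le1$,
and $\chi=1$ in a neighborhood of $\bU$. On $\supp\chi$ we have
$d/20\le\delta\le d\le2c_1$; in particular, $\supp\chi$ has volume $O(1)$. We define
\[
v:=\chi u\in C_c^\infty(\ree\setminus\Sigma).
\]
By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:v}
0\le v\lesssim d,\qquad|\nabla v|\lesssim1,\qquad|\nabla^2v|+|\partial_tv|\lesssim1/d .
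\end{equation}

The errors caused by the cutoff live on $\bT:=\supp\chi\setminus\bU$, and they are
controlled by
\begin{equation}\label{eq:transition}
\int_{\bT}\frac1d\lesssim1 .
\end{equation}
Indeed, the part of $\bT$ where $d>c_1$ contributes $O(1)$. On the remaining part $\bT'$ we
have $\delta<d/10$. For $\bX\in\bT'$, the cylinder $\bC_{d(\bX)/2}(\bX)$ therefore has
$\sigma$-measure $\gtrsim d(\bX)^{n+1}$, and its points $\by$ satisfy
$\frac12d(\bX)\le d(\by)\le\frac32d(\bX)$. By Tonelli's theorem,
\[
\int_{\bT'}\frac1d\lesssim\int_{\bT'}\frac{\sigma(\bC_{d(\bX)/2}(\bX))}{d(\bX)^{n+2}}\,d\bX
\lesssim\int_{\{d\le3c_1\}}\frac{|\bC_{d(\by)}(\by)|}{d(\by)^{n+2}}\,d\sigma(\by)\lesssim1 .
\]

\subsection{The identity}

\begin{lemma}[Two integrations by parts]\label{lem:identity}
If $f\in C_c^\infty(\ree\setminus\{\mathbf 0\})$, then
\begin{align}
\int(f-X\cdot\nabla f)^2K_2&=4\int\nabla^2\Gamma[\nabla f]+2\int K_1\,f\,Hf,\label{eq:id1}\\
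4\int\nabla^2f[\nabla f]&=4\int f\,(\partial_tf)^2
+\int\big(2|\nabla f|^2-4f\,\partial_tf\big)Hf.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Away from the origin, the formula for $\Gamma$ gives
\[
\nabla K_1=-\tfrac12XK_2,\qquad
4\,\partial_i\partial_j\Gamma=X_iX_jK_2-2\delta_{ij}K_1,\qquad HK_1=-K_2 .
\]
Expanding the square and using the first two relations,
\[
(f-X\cdot\nabla f)^2K_2=f^2K_2+2\,\nabla(f^2)\cdot\nabla K_1
+4\,\nabla^2\Gamma[\nabla f]+2|\nabla f|^2K_1 .
\]
Substitute $2|\nabla f|^2=2f\,Hf-H(f^2)$, integrate, and move the derivatives off $f^2$.
The difference between the two sides of \eqref{eq:id1} becomes
\[
\int f^2\big(K_2-2\Delta K_1+\partial_tK_1+\Delta K_1\big)=\int f^2\,(K_2+HK_1)=0 .
\]

For \eqref{eq:id2}, we first compute
\[
\int f\,\partial_tf\,\Delta f=-\int\partial_tf\,|\nabla f|^2-\frac12\int f\,\partial_t|\nabla f|^2
=-\frac12\int\partial_tf\,|\nabla f|^2 .
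\]
Since $2\nabla^2f[\nabla f]=\nabla f\cdot\nabla|\nabla f|^2$ and $\Delta f=\partial_tf-Hf$,
it follows that
\[
4\int\nabla^2f[\nabla f]=-2\int|\nabla f|^2\Delta f
=2\int|\nabla f|^2Hf+4\int f\,\partial_tf\,(\partial_tf-Hf).\qedhere
\]
\end{proof}

For $\bX=(X,t)$ and $\by=(y,s)$, let
\[
D(\bX,\by):=v(\bX)+(y-X)\cdot\nabla v(\bX).
\]
This is the value at $y$ of the affine function tangent to $v(\cdot,t)$ at $X$.

\begin{proposition}[The square function estimate]\label{prop:square}
We have
\[
\int_\Sigma\int D(\bX,\by)^2\,K_2(\bX-\by)\,d\bX\,d\mu(\by)\;+\;\int v\,(\partial_tv)^2\;\lesssim\;1 .
\]
\end{proposition}

\begin{proof}
Call the first term $I$. For each $\by\in\Sigma$ we apply \eqref{eq:id1} to
$f=v(\cdot+\by)$, and we integrate with respect to $\mu$. Since $\mu$ is finite and
$\supp v$ is compact and disjoint from $\Sigma$, Fubini's theorem gives
\[
I=4\int\nabla^2(\Gamma*\mu)[\nabla v]+2\int(K_1*\mu)\,v\,Hv .
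\]
By \eqref{eq:u}, $\Gamma*\mu=\Phi+(v-u)-v$. We use \eqref{eq:id2} on the term coming from
$-v$, and obtain
\[
I+4\int v\,(\partial_tv)^2=4\int\nabla^2(\Phi+v-u)[\nabla v]
+\int\big(2v\,(K_1*\mu)+4v\,\partial_tv-2|\nabla v|^2\big)Hv .
\]
Both terms on the left are nonnegative. On the right, $\Phi$ contributes $O(1)$, by
\eqref{eq:pole} and \eqref{eq:v}. The functions $\nabla^2(v-u)$ and $Hv$ vanish on $\bU$,
and they are $O(1/d)$ on $\bT$. The factors that multiply them are $O(1)$: this follows
from \eqref{eq:v} and from the bound $K_1*\mu\lesssim1/d$ on $\supp\chi$, which is a
consequence of \eqref{eq:kernel} and \eqref{eq:tail}. So the right side is
$\lesssim1+\int_{\bT}1/d$, and \eqref{eq:transition} finishes the proof.
\end{proof}

\section{From the square function to the \texorpdfstring{$\beta$}{beta}-numbers}\label{sec:beta}

We keep the notation of Section~\ref{sec:green}, including the reversal of time. Since
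$K_2(\bX-\by)$ vanishes unless $\bX$ is later than $\by$, we need a lower bound for
$\nabla v$ in the future of each cube. This is where the second term in
Proposition~\ref{prop:square} is used.

\begin{proposition}[The $\beta$-numbers of a tree]\label{prop:beta}
We have $\sum_{Q\in\bS'}\beta(Q)^2\,\sigma(Q)\lesssim1$.
\end{proposition}

\begin{proof}
Only boundedly many cubes of $\bS'$ have $r_Q>c_1/5$, and they contribute $O(1)$. In what
follows, $Q\in\bS'$ and $r:=r_Q\le c_1/5$. Since $d(\bx_Q)\le r$, we have $d\le5r\le c_1$
on $4\bC_Q$, and $d\le10r$ on $9\bC_Q$.

\step{Step 1: $u$ is large on average.}
Take $0\le\varphi\in C_c^\infty(2\bC_Q)$ with $\varphi=1$ on $\bC_Q$ and
$|\partial_t\varphi|+|\Delta\varphi|\lesssim r^{-2}$. Since $Hu=-\mu$ in $2\bC_Q$,
\[
r^{n+1}\lesssim\mu(Q)\le\int\varphi\,d\mu=\int u\,(\partial_t\varphi+\Delta\varphi)
\lesssim r^{-2}\int_{2\bC_Q}u .
\]
Thus $\fint_{2\bC_Q}u\ge c_2r$ for a constant $c_2>0$. With $C_0$ from
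Lemma~\ref{lem:bounds}, we fix
\[
\eps:=\min\{1/3,\ c_2/(4C_0)\},\qquad\theta:=2C_0\eps\le c_2/2 .
\]

\step{Step 2: three summable quantities.}
Consider the time intervals $J:=(t_Q-4r^2,\,t_Q+16r^2)$ and
$J^+:=(t_Q+9r^2,\,t_Q+16r^2)$, and the boxes
\[
\bW_Q:=B_{2r}(x_Q)\times J,\qquad\bF_Q:=B_{2r}(x_Q)\times J^+ .
\]
Then $2\bC_Q\cup\bF_Q\subset\bW_Q\subset4\bC_Q$. Define
\begin{gather*}
a_1(Q):=\int_{2\bC_Q}\int_{\bF_Q}D(\bX,\by)^2K_2(\bX-\by)\,d\bX\,d\mu(\by),\\
a_2(Q):=\int_{\bW_Q\cap\{\delta>\eps r\}}v\,(\partial_tv)^2,\qquad
a_3(Q):=\int_{9\bC_Q}\Big(\frac dr\Big)^2d\sigma .
\end{gather*}
A given point lies in $9\bC_Q$ for boundedly many cubes of each generation. In $a_1(Q)$ we
have $5r^2<t-s<20r^2$, and in $a_2(Q)$ we have $\eps r<\delta<4r$. So in both cases the
domains of integration have bounded overlap, and Proposition~\ref{prop:square} gives
$\sum_Q(a_1(Q)+a_2(Q))\lesssim1$. In $a_3(Q)$, a point $\by$ occurs only if
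$\by\in10\bC_R$ and $r_Q\ge d(\by)/10$. Summing a geometric series,
$\sum_Qa_3(Q)\lesssim\sigma(10\bC_R)\lesssim1$. It therefore suffices to prove that
\begin{equation}\label{eq:onecube}
\beta(Q)^2\,r^{n+1}\lesssim a_1(Q)+a_2(Q)+a_3(Q).
\end{equation}

If $d(\by)>\eps r$ for some $\by\in\Sigma\cap8\bC_Q$, then $d\ge\eps r/2$ on
$\bC_{\eps r/2}(\by)\subset9\bC_Q$. In that case $a_3(Q)\gtrsim r^{n+1}$, and
\eqref{eq:onecube} holds because $\beta\le1$. So we may assume that $d\le\eps r$ on
$\Sigma\cap8\bC_Q$. Passing to nearest points of $\Sigma$, we get
\begin{equation}\label{eq:dsmall}
d\le\delta+\eps r\qquad\text{on }4\bC_Q .
\end{equation}

\step{Step 3: $\nabla v$ is large in the future of $Q$.}
On $4\bC_Q$, let $w:=(u-\theta r)_+$. By Step 1, $\fint_{2\bC_Q}w\ge c_2r/2$. At a point
where $w>0$, Lemma~\ref{lem:bounds} and \eqref{eq:dsmall} give
$2C_0\eps r<u\le C_0(\delta+\eps r)$. Hence $\delta>\eps r$ and $d\le2\delta$, so the point
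lies in $\bU$, where $u=v$. As $v\le u$, we conclude that $w=(v-\theta r)_+$. In particular
$w$ is Lipschitz, it vanishes on $\bC_{\eps r}(\bx_Q)$, and almost everywhere
\begin{equation}\label{eq:w}
|\nabla w|\le|\nabla v|,\qquad
(\partial_tw)^2\le(\theta r)^{-1}\,v\,(\partial_tv)^2\,\one_{\{\delta>\eps r\}} .
\end{equation}

Let $(X,t)\in2\bC_Q$, $X'\in B_{\eps r}(x_Q)$ and $\tau\in J^+$. Since $w(X',t_Q)=0$,
\[
w(X,t)\le\int_J|\partial_tw(X,t')|\,dt'+|w(X,\tau)-w(X',\tau)|+\int_J|\partial_tw(X',t')|\,dt' .
\]
We average over $(X,t)$, $X'$ and $\tau$, and apply Poincar\'e's inequality in
$B_{2r}(x_Q)$ to the middle term. This gives
\[
r\lesssim\fint_{2\bC_Q}w\lesssim r^2\fint_{\bW_Q}|\partial_tw|+r\fint_{\bF_Q}|\nabla w| .
\]
By the Cauchy-Schwarz inequality and \eqref{eq:w},
\[
r^{n+2}\lesssim r\,a_2(Q)+\int_{\bF_Q}|\nabla v|^2 .
\]
If the first term on the right is the larger one, then $a_2(Q)\gtrsim r^{n+1}$ and
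\eqref{eq:onecube} holds. So we may assume that
\begin{equation}\label{eq:nondeg}
\int_{\bF_Q}|\nabla v|^2\gtrsim r^{n+2}.
\end{equation}

\step{Step 4: choice of the plane.}
If $\nabla v(\bX)\ne0$, then $\Pi_\bX:=\{\by\in\ree:D(\bX,\by)=0\}$ is a $t$-independent
plane, and $|D(\bX,\by)|=|\nabla v(\bX)|\dist(\by,\Pi_\bX)$. For $\bX\in\bF_Q$ and
$\by\in2\bC_Q$ we have $K_2(\bX-\by)\gtrsim r^{-n-4}$. Therefore
\[
\int_{\bF_Q\cap\{\nabla v\ne0\}}|\nabla v(\bX)|^2
\Big(\int_{2\bC_Q}\dist(\by,\Pi_\bX)^2\,d\mu(\by)\Big)d\bX\lesssim r^{n+4}\,a_1(Q).
\]
By \eqref{eq:nondeg}, one of these planes, say $\Pi$, satisfies
\begin{equation}\label{eq:plane}
\int_{2\bC_Q}\dist(\by,\Pi)^2\,d\mu(\by)\lesssim r^2\,a_1(Q).
\end{equation}

\step{Step 5: from $\mu$ to $\sigma$.}
By Vitali's lemma, there are points $\by_j\in\Sigma\cap\bC_Q$ such that, with
$d_j:=d(\by_j)$, the cylinders $\bC^j:=\bC_{3d_j}(\by_j)$ are disjoint and their dilates
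$5\bC^j$ cover $\Sigma\cap\bC_Q$. Since $3d_j\le3\eps r\le r$, we have
$\bC^j\subset2\bC_Q$. By \eqref{eq:lower},
$\sigma(5\bC^j)\lesssim d_j^{n+1}\lesssim\mu(\bC^j)$. On $5\bC^j$, the triangle inequality
gives $\dist(\cdot,\Pi)^2\lesssim d_j^2+\fint_{\bC^j}\dist(\cdot,\Pi)^2\,d\mu$. Summing over
$j$,
\[
\int_{\bC_Q}\dist(\cdot,\Pi)^2\,d\sigma\lesssim\sum_jd_j^{n+3}
+\int_{2\bC_Q}\dist(\cdot,\Pi)^2\,d\mu .
\]
Finally, $d\ge d_j/2$ on $\bC_{d_j/2}(\by_j)\subset\bC^j$, so that
$\sum_jd_j^{n+3}\lesssim\int_{2\bC_Q}d^2\,d\sigma\le r^2a_3(Q)$. Together with
\eqref{eq:plane}, this proves \eqref{eq:onecube}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main2}}]
Letting $k\to\infty$ in Proposition~\ref{prop:beta} and undoing the normalization, we get
\[
\sum_{Q\in\bS,\ Q\subset R}\beta(Q)^2\,\sigma(Q)\lesssim\sigma(R)
\qquad\text{for every tree $\bS$ and every $R\in\bS$.}
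\]
Now let $R\in\DD$ be arbitrary. A cube $Q\subset R$ belongs to $\BB$, or to a tree whose
top is contained in $R$, or to the tree that has $R$ as a member. Using $\beta\le1$ in the
first case and the last display in the other two,
\[
\sum_{Q\subset R}\beta(Q)^2\,\sigma(Q)\lesssim\sum_{Q\in\BB,\ Q\subset R}\sigma(Q)
+\sum_{\bS:\ Q(\bS)\subset R}\sigma(Q(\bS))+\sigma(R)\lesssim\sigma(R).
\]
This is \eqref{eq:goal}, so $\Sigma$ is p-UR.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{th:main} and~\ref{th:all}}]
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) of
Theorem~\ref{th:all} are Theorems~\ref{th:corona}, \ref{th:main2} and~\ref{th:converse},
respectively. Theorem~\ref{th:main} is the equivalence of (1) and (3).
\end{proof}

\begin{remark}[Order of the constants]
In Section~\ref{sec:osc} we fix $\eta$, then $\lambda$, then $c_0$, in terms of $n$,
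$\CADR$ and $\CCKS$. In Section~\ref{sec:corona}, $C_1$ depends on these and on $\CCME$;
it determines $N$, and then $\Ccor$. In Sections~\ref{sec:green} and~\ref{sec:beta} we fix
$c_1$, $C_0$, $c_2$ and $\eps$, in this order, in terms of $n$, $\CADR$ and $\Ccor$.
\end{remark}

\begin{remark}[Bounded boundaries]\label{rem:bounded}
If $\Sigma$ is bounded, the p-ADR and p-UR conditions are imposed only at scales below
$\diam\Sigma$, and one keeps only the cubes with $\ell(Q)\le2\diam\Sigma$. The proofs of
Theorems~\ref{th:main2} and~\ref{th:corona} are unchanged, since they use the lower p-ADR
bound only at scales $\lesssim\diam\Sigma$.
\end{remark}

\appendix

\section{Comparison of the two corona decompositions}

This appendix is not needed for Theorem~\ref{th:main}. In \cite[Definition 4.1]{BHHW},
condition (2) of Definition~\ref{def:corona} is replaced by the following requirements on
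the pole $\bP=(P,t_P)$ of a tree $\bS$ with top $Q_0$:
\begin{itemize}
\item[(a)] $t_P\ge\sup\{t:(x,t)\in Q_0\}+(500\diam Q_0)^2$ and
$\delta(\bP)\ge100\diam Q_0$.
\item[(b)] $\omega^{\bP}(Q_0)\gtrsim1$.
\item[(c)] The measure $\tilde\mu:=\sigma(Q_0)\,\omega^{\bP}/\omega^{\bP}(Q_0)$ satisfies
\[
1\lesssim\frac{\tilde\mu(Q)}{\sigma(Q)}\lesssim
\Big(\fint_Q\big(\mathcal M(\tilde\mu|_{2Q_0})\big)^{1/2}d\sigma\Big)^2\lesssim1,\qquad Q\in\bS .
\]
\end{itemize}
Here $2Q_0:=\{\bx\in\Sigma:\dist(\bx,Q_0)\le\diam Q_0\}$, and $\mathcal M\nu(\bx)$ is the
supremum of $\nu(\bC)/\sigma(\bC)$ over the cylinders $\bC\ni\bx$ centered on $\Sigma$. We
have written (c) with an average and up to constants, which is how it is obtained and used
in \cite{BHHW}. The middle inequality in (c) is automatic.

\begin{lemma}
A corona decomposition in the sense of Definition~\ref{def:corona} exists if and only if
one with properties \textup{(a)}, \textup{(b)} and \textup{(c)} exists.
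\end{lemma}

\begin{proof}
Assume (a)--(c). By (b), $\tilde\mu\approx\mu_\bS$, so only the growth bound in
\eqref{eq:corona} needs proof. For $r\ge\diam Q_0$ it follows from
$\mu_\bS(\Sigma)\le\sigma(Q_0)$. For $\ell(Q)\le r<\diam Q_0$ we have
$\Sigma\cap\bC_r(\bx_Q)\subset2Q_0$. Hence
$\mathcal M(\tilde\mu|_{2Q_0})\gtrsim r^{-n-1}\tilde\mu(\bC_r(\bx_Q))$ on $Q$, and (c) gives
the bound.

Conversely, start from Definition~\ref{def:corona} and let $m$ be a large integer. In each
tree $\bS$, move the first $m$ generations to $\BB$, and split the rest into trees whose
tops $Q_0$ have size $2^{-m}L$, where $L:=\ell(Q(\bS))$. We keep the pole $\bP=\bP_\bS$. The
packing condition persists, with a constant depending on $m$. Write $r:=r_{Q_0}$. By
\eqref{eq:corona},
\[
\omega^{\bP}(Q_0)\gtrsim(r/L)^{n+1},
\]
which is (b). Also $\mu_\bS(Q_0)\approx\sigma(Q_0)$, so $\tilde\mu\approx\mu_\bS$, and the
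first inequality in (c) follows. For the last one, \eqref{eq:corona} gives
$\mathcal M\tilde\mu\lesssim1+\mathcal M(\tilde\mu|_{2\bC_Q})$ on $Q$, as well as
$\tilde\mu(2\bC_Q)\lesssim\sigma(Q)$. We conclude by Kolmogorov's inequality
$\fint_Q(\mathcal M\nu)^{1/2}d\sigma\lesssim(\nu(\Sigma)/\sigma(Q))^{1/2}$.

It remains to check (a). The bound for $\delta(\bP)$ is clear for large $m$. Let
$\bY=(Y,s):=\bx_{Q_0}-(0,2r^2)$. Then $\Gamma(\bz-\bY)\gtrsim r^{-n}$ for $\bz\in Q_0$, and
$\|\bP-\bY\|\gtrsim L$ if $m$ is large. Since $G(\bP,\bY)\ge0$, the bound for $K_1$ in
\eqref{eq:kernel} gives
\[
r^{-n}(r/L)^{n+1}\lesssim r^{-n}\,\omega^{\bP}(Q_0)\lesssim\Gamma(\bP-\bY)
\lesssim(t_P-s)_+\,L^{-n-2}.
\]
Thus $t_P-s\gtrsim rL\approx2^mr^2$, with constants independent of $m$. All points of
$Q_0$ have time at most $s+3r^2$, so (a) holds once $m$ is large enough.
\end{proof}

\end{document}
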